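\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\pr}{\mathfrak p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\K}{\mathbf K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}

\title[Small MCM's, F-pure fibrations and F-pure thresholds]
{Hochster's small MCM conjecture for F-pure fibrations and large F-pure thresholds}
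\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13D22, 13D45, 13A35}

\begin{document}

\begin{abstract}
We prove that a $d$-dimensional complete F-pure ring has a small MCM as soon as
the F-pure threshold of its maximal ideal is at least $d-3$. We also prove that
the existence of a small MCM ascends along flat local maps with trivial residue
field extension whose closed fibre is F-pure of dimension at most three; the
base may be singular and the fibre need not be normal. Neither result assumes
F-finiteness.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a complete Noetherian local ring of dimension $d$. A
\emph{small MCM}, or just an MCM, is a non-zero finitely generated $R$-module of
depth $d$. Apart from local cohomology modules, injective hulls and Frobenius
transforms, our modules are finitely generated unless we say otherwise. Hochster
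\cite{Ho} conjectured that an MCM always exists. Counterexamples in
characteristic zero have appeared recently \cite{Chen,OAI}; see \cite{An} for a
survey. We work in characteristic $p>0$.

Here Schoutens \cite{Sch} proved the conjecture for three-dimensional weakly
F-split rings, and so for three-dimensional F-finite F-pure rings. Shimomoto and
Tavanfar \cite[Lemma 4.12]{ST} observed that the F-pure case extends to F-finite
generalized Cohen-Macaulay rings. They also treated quasi-Gorenstein
deformations of three-dimensional quasi-Gorenstein rings with $\HH^2_\m\cong k$,
and Xie \cite{Xie} generalized this to rings of depth $d-1$ with a cyclic
deficiency module. For rings with a grading or a suitable derivation, see
\cite{ST,SchDiff}. We give two extensions of the F-pure case to arbitrary
dimension. In both, the non-Cohen-Macaulay locus may have positive dimension,
the deficiency modules may have any number of generators, and $k$ is arbitrary.

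\subsection{The F-pure threshold}
The letter $q$ denotes a power of $p$. We write $R^{1/q}$ for the ring $R$ viewed
as an $R$-algebra through the $q$-th power map, with elements $r^{1/q}$.
Likewise, the \emph{Frobenius transform} of a module $M$ is the $R^{1/q}$-module
$M^{1/q}$. The ring $R$ is \emph{F-pure} if $R\to R^{1/p}$ is pure. By Matlis
duality, it is equivalent to ask that this map split. For such a ring, let
$\nu(q)$ be the largest $n$ for which there are $f\in\m^n$ and an $R$-linear
$\varphi\colon R^{1/q}\to R$ with $\varphi(f^{1/q})=1$, and put
$$
\fpt(\m):=\limsup_{q\to\infty}\nu(q)/q .
$$
When $R$ is F-finite, this is the F-pure threshold of Takagi and Watanabe
\cite{TW}.

\begin{theorem}\label{T:fpt}
A complete normal F-pure domain admits an MCM if $\fpt(\m)$ is at least the
dimension of its non-Cohen-Macaulay locus.
\end{theorem}

\subsection{F-pure fibres}
The \emph{canonical module} of an $s$-dimensional complete local ring is the
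Matlis dual of its $s$-th local cohomology. An $s$-dimensional module is
\emph{generalized Cohen-Macaulay} if its local cohomology in degrees below $s$
has finite length. A local ring is \emph{F-injective} if Frobenius acts
injectively on all its local cohomology.

\begin{theorem}\label{T:flat}
Let $A\to R$ be a flat local homomorphism of complete local rings of
characteristic $p$ with the same residue field $k$, and let $\bar R$ be its
closed fibre. Assume one of the following:
\begin{enumerate}
\item[(a)] $\bar R$ is F-pure and its canonical module is generalized
Cohen-Macaulay;
\item[(b)] $k$ is perfect, and $\bar R$ is F-injective and generalized
Cohen-Macaulay.
\end{enumerate}
Then $R$ admits an MCM if and only if $A$ does.
\end{theorem}

The condition on the canonical module in (a) is automatic if $\dim\bar R\leq3$.
A normal ring is Cohen-Macaulay in codimension two, and the threshold does not
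drop under normalization (Lemma~\ref{L:norm}). So the two theorems give:

\begin{maintheorem}
A $d$-dimensional complete local ring $R$ of characteristic $p$, with arbitrary
residue field, admits a small MCM in each of the following cases:
\begin{enumerate}
\item $R$ is F-pure and $\fpt(\m)\geq d-3$;
\item $R$ is flat over a complete local ring with the same residue field which
admits a small MCM, and the closed fibre is F-pure of dimension at most three.
\end{enumerate}
\end{maintheorem}

For $d=3$ the inequality in (1) is vacuous. Even this case goes beyond what is
proved in \cite{Sch}, where weakly F-split rings are F-finite by definition.
Enlarging $k$ does not remove that hypothesis, since an MCM over an infinite
scalar extension is not finitely generated over $R$.

We do \emph{not} prove the conjecture for all F-pure rings. In dimension four,
the case we leave open is that of a normal F-pure domain with a one-dimensional
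non-Cohen-Macaulay locus and $\fpt(\m)<1$.

\subsection{Descent of the residue field}
Fix a coefficient field $k\subseteq R$, let $R^\flat$ be the completion of
$R\otimes_kk^{1/p}$, and put $M^\flat:=M\otimes_RR^\flat$. The Frobenius
transform $R^{1/p}$ is always a finite $R^\flat$-module, and our MCM's are first
found over $R^\flat$. They are brought down to $R$ by the following criterion.

\begin{theorem}\label{T:desc}
Let $U$ and $V$ be $R$-modules. If there is a surjection $U^\flat\to V^\flat$
whose kernel is an MCM over $R^\flat$, then $R$ admits an MCM.
\end{theorem}

There is no reason for $R^{1/p}$ to be of the form $U^\flat$. Using Popescu's
theorem, we show that a suitable infinitesimal deformation of it has this form
(Proposition~\ref{P:model}), and we carry out the arguments on that deformation.

\subsection{Weakly F-split rings}
The weakly F-split case of \cite{Sch} also has a version in every dimension. Its
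proof is the length count of \cite{Sch}, made at all primes.

\begin{proposition}\label{P:weak}
Let $R$ be F-finite of dimension $d\geq3$, and put $n:=[k^{1/q}:k]\,q^{d-3}$. If
$Q^{n}$ is a direct summand of $Q^{1/q}$ for some $d$-dimensional module $Q$,
then $R$ admits an MCM.
\end{proposition}

\begin{proof}
We use the deficiency modules $\K^i$ of \S\ref{s:def}. They commute with direct
sums and Frobenius transforms. Replacing $Q$ by $\K^d(Q)$, we may assume by
\eqref{eq:S2} that $\dim\K^i(Q)\leq d-3$ for $i<d$. Write
$Q^{1/q}\cong Q^n\oplus M$. For a prime $\pr$, let $h_\pr(L)$ be the length of
$\HH^0_{\pr R_\pr}(L_\pr)$. Kunz's formula \cite{Ku} for the $p$-degree of the
residue field at $\pr$ gives
$$
h_\pr(L^{1/q})=[k^{1/q}:k]\,q^{\dim R/\pr}\,h_\pr(L).
$$
Taking $L=Q$ and $\dim R/\pr=d$ shows that $M\neq0$. Now take $L=\K^i(Q)$ with
$i<d$. For $\pr$ in its support we get $h_\pr(L^{1/q})\leq n\,h_\pr(L)$. Since
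$L^{1/q}\cong L^n\oplus\K^i(M)$, the module $\K^i(M)$ has no associated primes.
Hence it is zero, and $M$ is an MCM.
\end{proof}

For $d=3$ the hypothesis holds, for a suitable $q$, over any weakly F-split ring
(Remark~\ref{R:weak}).

Theorem~\ref{T:desc} is proved in \S\ref{s:def}, and the deformation of
$R^{1/p}$ is constructed in \S\ref{s:model}. We prove Theorem~\ref{T:flat} in
\S\ref{s:flat} and Theorem~\ref{T:fpt} in \S\ref{s:fpt}, and end with examples
in \S\ref{s:ex}. Several ideas are borrowed. Comparing the lengths of the local
cohomology of a ring and of its Frobenius transform comes from \cite{Sch,ST}.
The link between F-injectivity and the depth of the cokernel of Frobenius
appears, for Cohen-Macaulay rings, in \cite{Ha}. Lifting local cohomology from a
fibre to its thickenings is due to Koll\'ar and Kov\'acs \cite{KK} and to Ma and
Quy \cite{MQ}. The twisted Frobenius action in \S\ref{s:fpt} is familiar from
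the deformation theory of F-injectivity \cite{HMS,MQ}.

\section{Deficiency modules}\label{s:def}

Write $R=P/I$ with $P=k[[y_1,\dots,y_n]]$. We abbreviate $\HH^i_\m(M)$ to
$\HH^i(M)$. Its Matlis dual is the \emph{deficiency module}
$$
\K^i(M)\cong\Ext_P^{n-i}(M,P).
$$
(In \cite{Sch} this is called the $(d-i)$-th pseudo-canonical module.) It does
not change when computed over a complete local ring over which $R$ is finite. A
non-zero module $M$ is an MCM if and only if $\K^i(M)=0$ for $i<d$.

We use the following standard facts \cite[Chapter 3]{Sc}. If $\dim M=d$, then
$\K^d(M)$ is unmixed of dimension $d$, satisfies Serre's condition $(S_2)$, and
has the same multiplicity as $M$. It is an MCM if $M$ is one. If $M$ is unmixed
of dimension $d$ and satisfies $(S_2)$, then
\begin{equation}\label{eq:S2}
\dim\K^i(M)\leq i-2\qquad\text{for all } i<d,
\end{equation}
where a negative bound means that the module is zero. In particular, the
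canonical module of a ring of dimension at most three is generalized
Cohen-Macaulay.

We have $P^\flat=k^{1/p}[[y_1,\dots,y_n]]$ and $R^\flat=P^\flat/IP^\flat$. The
ring $P^{1/p}$ is obtained from $P^\flat$ by freely adjoining $p$-th roots of
the $y_i$. Hence Frobenius factors as
$$
R\longrightarrow R^\flat\longrightarrow R^{1/p}.
$$
The first map is flat, and $\m R^\flat$ is the maximal ideal of $R^\flat$. The
second map is finite and is the identity on the residue field $k^{1/p}$. It
follows that
$$
\K^i(M^\flat)\cong\K^i(M)^\flat\qquad\text{and}\qquad
\K^i(M^{1/p})\cong\K^i(M)^{1/p}.
$$
Measuring $M^\flat$ and $M^{1/p}$ over $R^\flat$, we also get
\begin{equation}\label{eq:len}
\ell(M^\flat)=\ell(M^{1/p})=\ell(M),\qquad
e(\z;M^{1/p})=p^d\,e(\z;M)=p^d\,e(\z;M^\flat),
\end{equation}
where $\z$ is a system of parameters of $R$, and $M$ has finite length in the
first formula.

\begin{lemma}\label{L:split}
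If $R$ is F-pure, then $R^\flat\to R^{1/p}$ splits as a map of
$R^\flat$-modules.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $k$ over $R$, and let $u$ generate its socle.
Then $E^\flat$ is the injective hull of $k^{1/p}$ over $R^\flat$, with socle
generated by $u\otimes1$. By purity, the image of $u\otimes 1$ in
$E^\flat\otimes_{R^\flat}R^{1/p}=E\otimes_RR^{1/p}$ is non-zero. So
$E^\flat\to E^\flat\otimes_{R^\flat}R^{1/p}$ is injective. Its Matlis dual is the
evaluation map $\Hom_{R^\flat}(R^{1/p},R^\flat)\to R^\flat$, which is therefore
onto.
\end{proof}

\begin{lemma}\label{L:pert}
Let $f\colon U\to V$ be a surjection whose kernel is an MCM. Then every
$g\in f+\m\Hom_R(U,V)$ is a surjection whose kernel is an MCM.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $g$ is surjective. It is not injective, for otherwise
$U\cong V$ and the surjection $f$ would be bijective. The long exact sequence
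for $f$ shows that $\K^i(f)\colon\K^i(V)\to\K^i(U)$ is surjective for $i\leq d-1$
and bijective for $i\leq d-2$. Since $\K^i(g)$ agrees with $\K^i(f)$ modulo
$\m$, it is also surjective for $i\leq d-1$. For $i\leq d-2$ it is a surjection
between isomorphic Noetherian modules, hence a bijection. The long exact
sequence for $g$ now gives $\K^i(\ker g)=0$ for $i<d$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:desc}}
Let $f\colon U^\flat\to V^\flat$ be the given surjection. We have
$$
\Hom_{R^\flat}(U^\flat,V^\flat)=\Hom_R(U,V)^\flat\qquad\text{and}\qquad
R^\flat=k^{1/p}+\m R^\flat .
$$
So $f$ is congruent modulo $\m$ to a finite sum $g=\sum\lambda_jf_j$ with
$\lambda_j\in k^{1/p}$ and $f_j\in\Hom_R(U,V)$. By Lemma~\ref{L:pert} over
$R^\flat$, the kernel of $g$ is an MCM. Let $k'$ be the finite extension of $k$
generated by the $\lambda_j$, and put $R':=R\otimes_kk'$. Then $g$ is the base
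change of a map $g'\colon U\otimes_RR'\to V\otimes_RR'$. The map $R'\to R^\flat$
is flat and local, and its closed fibre is a field. Hence $\ker g'$ is an MCM
over $R'$. As $R'$ is finite over $R$, it is an MCM over $R$.\qed

\section{A finite model of the Frobenius transform}\label{s:model}

Let $A\to R$ be a local homomorphism of complete local rings with the same
residue field. We fix a coefficient field $k$ of $A$ and use it for $R$ as well.
Call an $R^\flat$-module \emph{extended} if it is isomorphic to $M^\flat$ for a
finitely generated $R$-module $M$.

\begin{proposition}\label{P:model}
Let $N$ be an $A$-module. There exist a finite local $k^{1/p}$-algebra $D$ with
residue field $k^{1/p}$, a finite $A^\flat\otimes_{k^{1/p}}D$-algebra $\Lambda$,
a finite $\Lambda$-module $N'$, and a finite
$R^\flat\otimes_{A^\flat}\Lambda$-algebra $S$, such that:
\begin{enumerate}
\item $\Lambda$, $N'$ and $S$ are flat over $D$, and modulo the maximal ideal
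$\m_D$ they become $A^{1/p}$, $N^{1/p}$ and $R^{1/p}$, with their natural
structure maps;
\item the $R^\flat$-modules $R^\flat\otimes_{A^\flat}N'$ and $S\otimes_\Lambda N'$
are extended.
\end{enumerate}
\end{proposition}

If $k$ is F-finite, one can take $D=k^{1/p}$, $\Lambda=A^{1/p}$, $N'=N^{1/p}$
and $S=R^{1/p}$, and the proof below may be skipped.

\begin{proof}
Write $A=T/I$ and $R=P/J$ compatibly, where $T=k[[t]]$ and $P=T[[z]]$ for finite
tuples of variables $t$ and $z$. Choose the first two matrices of a free
resolution of $A$ over $T$, of $N$ over $T$, and of $R$ over $P$. Their entries,
together with finitely many auxiliary elements, satisfy finitely many equations
expressing that the three products of matrices vanish, that $IN=0$, and that
$IP\subseteq J$.

We use Popescu's theorem \cite{Po}, \cite[Tag 07GC]{St}: a regular homomorphism
of Noetherian rings is a filtered colimit of smooth ones. It applies to
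$T[z]\to P$ and to $\Fp[t]\to T$. First descend the data over $P$ to a smooth
$T[z]$-algebra. Then descend that algebra, and the data over $T$, to a smooth
$\Fp[t]$-algebra. After localizing we obtain compatible local maps $T_0\to T$
and $P_0\to P$, with $T_0$ essentially smooth over $\Fp[t]$ and $P_0$
essentially smooth over $T_0[z]$, such that the matrices are defined, and the
equations hold, over $T_0$ and $P_0$ respectively. Let $A_0=T_0/I_0$, $N_0$ and
$R_0=P_0/J_0$ be the cokernels of the descended presentation matrices. Then
$N_0$ is an $A_0$-module and $R_0$ is an $A_0$-algebra.

Choose tuples $v$ in $T_0$ and $w$ in $P_0$ whose differentials are bases of
$\Omega_{T_0/\Fp[t]}$ and $\Omega_{P_0/T_0[z]}$. Then $T_0$ is essentially
\'etale over $\Fp[t,v]$, and $P_0$ is essentially \'etale over $\Fp[t,v,z,w]$.
So $T_0^{1/p}$ and $P_0^{1/p}$ arise by freely adjoining $p$-th roots of these
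elements. Adjoining the roots of $t$ to $T^\flat$ gives $T^{1/p}$, and this ring
already contains a $p$-th root of the image of each $v_i$. Let $\epsilon_i$ be
the difference between the adjoined root of $v_i$ and this one. Define
$\epsilon'_j$ from $w_j$ in the same way, using $P^{1/p}$. We get
\begin{align*}
T'&:=T_0^{1/p}\otimes_{T_0}T^\flat=T^{1/p}[\epsilon]/(\epsilon_i^p),\\
P'&:=P_0^{1/p}\otimes_{P_0}P^\flat
=P^{1/p}[\epsilon,\epsilon']/(\epsilon_i^p,\epsilon_j'^{\,p}).
\end{align*}
Put $T'':=T'[\epsilon']/(\epsilon_j'^{\,p})\subseteq P'$ and
$D:=k^{1/p}[\epsilon,\epsilon']/(\epsilon_i^p,\epsilon_j'^{\,p})$. The rings
$T''$ and $P'$ are flat over $D$. Modulo $\m_D$, the maps $T_0^{1/p}\to T''$ and
$P_0^{1/p}\to P'$ become the natural maps to $T^{1/p}$ and $P^{1/p}$. Define
$$
\Lambda:=A_0^{1/p}\otimes_{T_0^{1/p}}T'',\qquad
N':=N_0^{1/p}\otimes_{T_0^{1/p}}T'',\qquad
S:=R_0^{1/p}\otimes_{P_0^{1/p}}P'.
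$$
Since $I_0\subseteq I_0^{1/p}$ and $J_0\subseteq J_0^{1/p}$, these have the
asserted algebra and module structures.

Each of the three is the cokernel of the last map in a complex
$G_2\to G_1\to G_0$ of free modules over $T''$ or $P'$. Modulo $\m_D$, this
complex is the Frobenius transform of the beginning of the chosen resolution,
and so it is exact at $G_1$. Thus every relation modulo $\m_D$ lifts. It follows
that $\Tor_1^D(k^{1/p},-)$ vanishes on the cokernel, which is therefore flat
over $D$. This proves (1).

As an $A^\flat$-module, $N'$ is a direct sum of copies of
$N_1\otimes_AA^\flat$, where $N_1:=N_0^{1/p}\otimes_{T_0}T$. The latter is a
finitely generated $A$-module, because $T_0$ is F-finite. So
$R^\flat\otimes_{A^\flat}N'$ is a direct sum of copies of
$(R\otimes_AN_1)^\flat$. Finally,
$$
S\otimes_\Lambda N'=(R_0\otimes_{T_0}N_0)^{1/p}\otimes_{P_0}P^\flat=L^\flat,
\qquad\text{where } L:=(R_0\otimes_{T_0}N_0)^{1/p}\otimes_{P_0}P .
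$$
The $P$-module $L$ is finitely generated and is killed by $J=J_0P$. This
proves (2).
\end{proof}

\section{The Frobenius transform of a flat family}\label{s:flat}

We write $F$ for the Frobenius action on local cohomology, and start with the
fibre.

\begin{lemma}\label{L:fibre}
Let $\bar R$ be a complete local ring of dimension $s\geq1$ satisfying (a) or
(b) of Theorem~\ref{T:flat}. Then:
\begin{enumerate}
\item $\HH^{s-1}(\bar R)$ is generated by the image of $F$, and the same holds
for $\bar R^\flat$;
\item the map $\K^s(\bar R^{1/p})\to\K^s(\bar R^\flat)$ is surjective, and its
kernel is an MCM over $\bar R^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Assertion (1) for $\bar R$ is known (see \cite{MQ}); here is the
argument. Let $\eta\in\HH^{s-1}(\bar R)$. The submodules generated by
$\{F^l\eta: l\geq j\}$ decrease with $j$, so they stabilize. Hence
$F^j\eta=\sum_{l>j}r_lF^l\eta$ for some $j$. Applying a splitting of the $j$-th
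iterate of Frobenius expresses $\eta$ as a linear combination of the
$F^{l-j}\eta$. The assertion passes to $\bar R^\flat$, whose local cohomology is
generated by that of $\bar R$.

Put $\omega:=\K^s(\bar R)$. By Lemma~\ref{L:split}, the map in (2) is a split
surjection. If $X$ is its kernel, then $\omega^{1/p}\cong\omega^\flat\oplus X$.
For $i<s$, the modules $\HH^i(\omega^{1/p})$ and $\HH^i(\omega^\flat)$ have the
same finite length by \eqref{eq:len}, so $\HH^i(X)=0$. The multiplicity formula
in \eqref{eq:len} shows that $X\neq0$.

Assume (b). Then $\bar R^\flat=\bar R$, and $\bar R$ is reduced \cite{QS}. For
$i<s$, the injection $\HH^i(\bar R)\to\HH^i(\bar R^{1/p})$ is bijective by
\eqref{eq:len}. This gives (1). Since the map on $\HH^s$ is injective too, the
non-zero module $B:=\bar R^{1/p}/\bar R$ is an MCM. The map in (2) is then
surjective with kernel $\K^s(B)$, which is an MCM.
\end{proof}

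The next lemma is a case of the lifting principle of \cite{KK,MQ}.

\begin{lemma}\label{L:exact}
Let $\Lambda\to S$ be a flat local homomorphism of complete local rings of
characteristic $p$, with closed fibre $\bar S$ of dimension $s\geq 1$. Let $\z$
lift a system of parameters of $\bar S$. If $\HH^{s-1}(\bar S)$ is generated by
the image of $F$, then the functor
$$
W\longmapsto\HH^s_\z(S\otimes_\Lambda W)=\HH^s_\z(S)\otimes_\Lambda W
$$
is exact on $\m_\Lambda$-power torsion $\Lambda$-modules, finitely generated or
not.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be an $\m_\Lambda$-primary ideal. For large $e$, the $e$-th
iterate of Frobenius on $S/\mathfrak aS$ factors through $\bar S$. Hence the
image of $\HH^{s-1}(S/\mathfrak aS)\to\HH^{s-1}(\bar S)$ contains the image of
$F^e$. The latter generates $\HH^{s-1}(\bar S)$, so this map is onto.

The functor is right exact and commutes with filtered colimits. So it suffices
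to show that it preserves an inclusion $W'\subset W$ of modules of finite length
with $W/W'\cong\Lambda/\m_\Lambda$. For a suitable $\mathfrak a$ there is a map
$\Lambda/\mathfrak a\to W$ which surjects onto $W/W'$. By the first paragraph,
$\HH^{s-1}(S\otimes W)\to\HH^{s-1}(\bar S)$ is onto. As $S$ is flat, the long
exact sequence shows that $\HH^s(S\otimes W')\to\HH^s(S\otimes W)$ is injective.
\end{proof}

\begin{proposition}\label{P:family}
Let $\Lambda\to S_1\to S_2$ be local homomorphisms of complete local rings of
characteristic $p$, with $S_2$ finite over $S_1$. Assume that $S_1$ and $S_2$
are flat over $\Lambda$, and that their closed fibres $\bar S_1$ and $\bar S_2$
have dimension $s\geq1$ and satisfy the hypothesis of Lemma~\ref{L:exact}.
Assume also that $\K^s(\bar S_2)\to\K^s(\bar S_1)$ is surjective with kernel an
MCM over $\bar S_1$. Put $d:=\dim S_1$, and let $N'$ be an MCM over $\Lambda$.
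Then
$$
\K^d(S_2\otimes_\Lambda N')\longrightarrow\K^d(S_1\otimes_\Lambda N')
$$
is surjective, and its kernel is an MCM over $S_1$.
\end{proposition}

\begin{proof}
Let $\x$ be a system of parameters of $\Lambda$. It has length $a=d-s$. Let $\z$
in $S_1$ lift a system of parameters of $\bar S_1$. For $j=1,2$, put
$$
\Phi_j(W):=\Hom_{S_1}\bigl(\HH^s_\z(S_j)\otimes_\Lambda W,E\bigr),
$$
where $E$ is the injective hull of the residue field of $S_1$. By
Lemma~\ref{L:exact}, the $\Phi_j$ are exact contravariant $\Lambda$-linear
functors on torsion modules. There is a natural map $\Phi_2\to\Phi_1$.

Take $W:=\HH^a_\x(N')$. Since
$\HH^d(S_j\otimes N')=\HH^s_\z(S_j)\otimes W$, we have
$$
K_j:=\K^d(S_j\otimes N')=\Phi_j(W).
$$
As $\x$ is $N'$-regular, the Koszul cohomology of $\x$ on $W$ is $N'/\x N'$ in
degree zero and vanishes in the other degrees. Applying $\Phi_j$, we see that
$\x$ is $K_j$-regular and that $K_j/\x K_j=\Phi_j(N'/\x N')$.

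A composition series of $N'/\x N'$ induces compatible filtrations on
$K_2/\x K_2$ and $K_1/\x K_1$. On each graded piece, the map between them is
$\K^s(\bar S_2)\to\K^s(\bar S_1)$. Therefore $K_2/\x K_2\to K_1/\x K_1$ is
surjective, and its kernel $\bar X$ is an iterated extension of Cohen-Macaulay
modules of dimension $s$. By Nakayama's lemma, $K_2\to K_1$ is surjective. Let
$X$ be its kernel. The long exact sequence of Koszul homology shows that $\x$ is
$X$-regular and that $X/\x X=\bar X$. So $X$ is non-zero of depth $a+s=d$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:flat}}
Put $s:=\dim\bar R$, so that $d=\dim A+s$. Let $\z$ lift a system of parameters
of $\bar R$. If $M$ is an MCM over $R$, then $M/\z M$ is finitely generated over
$A$, and any system of parameters of $A$ is regular on it. So $A$ admits an MCM.

Conversely, let $N$ be an MCM over $A$. If $s=0$, then $R\otimes_AN$ is an MCM
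over $R$. Assume $s\geq1$, and take $D$, $\Lambda$, $N'$ and $S$ as in
Proposition~\ref{P:model}. The ring $\Lambda$ is a nilpotent thickening of
$A^{1/p}$, hence complete local with residue field $k^{1/p}$. The module $N'$ is
an iterated extension of copies of $N^{1/p}$, hence an MCM over $\Lambda$. We
apply Proposition~\ref{P:family} to
$$
S_1:=R^\flat\otimes_{A^\flat}\Lambda\qquad\text{and}\qquad S_2:=S .
$$

Both rings are flat over $\Lambda$, by the local flatness criterion
\cite[Theorem 22.3]{Mat}. Indeed, $R^\flat$ is flat over $A$, so that
$\Tor_1^{A^\flat}(k^{1/p},R^\flat)=\Tor_1^A(k,R^\flat)=0$. Thus $R^\flat$ is
flat over $A^\flat$, and $S_1$ is flat over $\Lambda$. For $S$, note that
$S/\m_DS=R^{1/p}$ is flat over $\Lambda/\m_D\Lambda=A^{1/p}$, and that
$\Tor_1^\Lambda(\Lambda/\m_D\Lambda,S)=\Tor_1^D(k^{1/p},S)=0$.

On closed fibres, $S_1\to S_2$ is the natural map
$\bar R^\flat\to\bar R^{1/p}$. Since $\bar R^{1/p}\cong\bar R$ as rings,
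Lemma~\ref{L:fibre} supplies the remaining hypotheses. We obtain a surjection
$$
\K^d(S\otimes_\Lambda N')\longrightarrow\K^d(R^\flat\otimes_{A^\flat}N')
$$
whose kernel is an MCM over $S_1$, and so over $R^\flat$. Both modules are
extended, by Proposition~\ref{P:model}(2) and because $\K^d$ commutes with
$(-)^\flat$. Theorem~\ref{T:desc} completes the proof.\qed

\section{Rings of large F-pure threshold}\label{s:fpt}

The first lemma reduces case (1) of the Main Theorem to Theorem~\ref{T:fpt}. Its
proof is the usual extension of a splitting to the normalization.

\begin{lemma}\label{L:norm}
Let $R$ be F-pure, let $\pr$ be a minimal prime, and let $(\tilde R,\tilde\m)$
be the normalization of $R/\pr$. Then $\tilde R$ is F-pure and
$\fpt(\tilde\m)\geq\fpt(\m)$.
\end{lemma}

\begin{proof}
It suffices to show that every $R$-linear $\varphi\colon R^{1/q}\to R$ induces
an $\tilde R$-linear map $\tilde R^{1/q}\to\tilde R$. Since $R$ is reduced,
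$\pr$ is the annihilator of an element $c$. For $r\in\pr$ we have
$c\,\varphi(r^{1/q})=\varphi((c^qr)^{1/q})=0$. So $\varphi$ passes to $R/\pr$,
and we may assume that $R$ is a domain.

Extend $\varphi$ to fraction fields, and let $\mathfrak c\neq0$ be the
conductor. For $c\in\mathfrak c$ and $y\in\tilde R$, we have
$y\,\varphi(c^{1/q})=\varphi((y^qc)^{1/q})\in R$. Hence
$\varphi(\mathfrak c^{1/q})\subseteq\mathfrak c$. It follows that
$c\,\varphi(y^{1/q})=\varphi((c^qy)^{1/q})\in\mathfrak c$. Thus
$\varphi(y^{1/q})$ multiplies $\mathfrak c$ into itself, and so it is integral
over $R$.
\end{proof}

For the rest of this section, let $R$ be as in Theorem~\ref{T:fpt}. We may
assume that $R$ is not Cohen-Macaulay. Let $J$ be the annihilator of
$\bigoplus_{i<d}\HH^i(R)$. It defines the non-Cohen-Macaulay locus, and
$r:=\dim R/J\leq d-3$ by \eqref{eq:S2}. Our hypothesis is $\fpt(\m)\geq r$.

Choose $\x=(x_1,\dots,x_r)$ in $\m$ generating a reduction of $\m/J$. This is
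possible if $k$ is infinite. If $k$ is finite, it becomes possible after
replacing $R$ by $R\otimes_kk'$ for a finite extension $k'$, which preserves all
hypotheses. There is then a constant $c$ such that
\begin{equation}\label{eq:red}
\m^n\subseteq(\x)^{n-c}+J\qquad\text{for all } n\geq c .
\end{equation}
Put $g:=(x_1\cdots x_r)^{p-1}$.

\begin{lemma}\label{L:psi}
For some $q\geq p$ there is an $R$-linear map $\psi\colon R^{1/q}\to R$ with
$\psi(g^{1/p})=1$.
\end{lemma}

\begin{proof}
If $r=0$, this is F-purity, so let $r\geq 1$. First note that
$\varphi(J^{1/q})\subseteq J$ for every $R$-linear $\varphi\colon R^{1/q}\to R$.
Indeed, for $j\in J$, multiplication by $\varphi(j^{1/q})$ on $R$ factors
through multiplication by $j^{1/q}$ on $R^{1/q}$. The latter is zero on
$\HH^i(R^{1/q})$ for $i<d$.

Choose $q\geq p$ with $q\geq 2pc$ and $n:=\nu(q)\geq(r-\frac1{2p})q$. Take
$f\in\m^n$ and $\varphi$ with $\varphi(f^{1/q})=1$. By \eqref{eq:red} and the
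previous paragraph, $\varphi((u\x^a)^{1/q})$ is a unit for some $u\in R$ and
some monomial $\x^a$ of degree $n-c$. Each exponent $a_i$ is less than $q$,
since otherwise this value would lie in $x_iR$. Therefore
$$
a_i\geq n-c-(r-1)q\geq q-\frac{q}{2p}-c\geq\frac{(p-1)q}{p}
$$
for all $i$. So $g^{q/p}$ divides $\x^a$, and a suitable multiple of $\varphi$
serves as $\psi$.
\end{proof}

Consider the $R^\flat$-linear map
$$
\Theta\colon(R^\flat)^{p^r}\longrightarrow R^{1/p},\qquad
e_a\longmapsto\x^{a/p}\quad\text{for } a\in\{0,\dots,p-1\}^r .
$$

\begin{proposition}\label{P:theta}
The map $\Theta$ is injective, and its cokernel is an MCM over $R^\flat$.
\end{proposition}

\begin{proof}
We first show that $\HH^i(\Theta)$ is injective for every $i$. If it is not, its
kernel contains a non-zero socle element. Since
$\HH^i(R^\flat)=\HH^i(R)\otimes_kk^{1/p}$, this gives a finite relation
$$
\sum_{a,b}\lambda_b\,\x^{a/p}\,\eta_{ab}=0\qquad\text{in }\HH^i(R^{1/p}),
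$$
where the $\lambda_b\in k^{1/p}$ are linearly independent over $k$, and the
$\eta_{ab}$ lie in the socle of $\HH^i(R)$ and are not all zero. Among the
indices $a$ with some $\eta_{ab}\neq0$, let $a_0$ be minimal for the
componentwise order. Multiply the relation by $(g/\x^{a_0})^{1/p}$. Every other
term that occurs acquires a factor $x_j$, and so it vanishes. Writing
$\eta_b:=\eta_{a_0b}$, we are left with
$\sum_b\lambda_b\,g^{1/p}\eta_b=0$.

Take $\psi$ as in Lemma~\ref{L:psi}, and define a $k$-linear map
$\tau\colon k^{1/q}\to k$ by $\tau(\mu):=\psi(\mu g^{1/p})\bmod\m$. Then
$\tau(1)=1$. Map the last relation to $\HH^i(R^{1/q})$, multiply it by
$\mu\in k^{1/q}$, and apply $\psi$. This gives
$$
\sum_b\tau(\mu\lambda_b)\,\eta_b=0\qquad\text{for all }\mu\in k^{1/q}.
$$
The vectors $(\tau(\mu\lambda_b))_b$ span the whole coordinate space. Otherwise
some non-zero $k$-linear combination $\lambda$ of the $\lambda_b$ would satisfy
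$\tau(\mu\lambda)=0$ for all $\mu$, which fails for $\mu=\lambda^{-1}$. Hence
all $\eta_b$ vanish, a contradiction.

Next we show that $\HH^i(\Theta)$ is bijective for $i<d$. Put $K:=\K^i(R)$.
Dually to what we just proved, $\Theta$ induces a surjection
$\theta\colon K^{1/p}\to(K^\flat)^{p^r}$. For $j\geq 1$, put
$\mathfrak a_j:=(x_1^j,\dots,x_r^j)$. As $JK=0$, the module $K/\mathfrak a_jK$
has finite length. By \eqref{eq:len}, modulo $\mathfrak a_j$ the source of
$\theta$ has length $\ell(K/\mathfrak a_{pj}K)$, and the target has length
$p^r\ell(K/\mathfrak a_jK)$. Filtering by the powers of the $x_l^j$ gives
$$
\ell(K/\mathfrak a_{pj}K)\leq p^r\,\ell(K/\mathfrak a_jK).
$$
So $\theta$ is bijective modulo every $\mathfrak a_j$. By Krull's intersection
theorem it is bijective.

By Lemma~\ref{L:split}, $R^\flat$ is a subring of $R^{1/p}$, hence a domain.
Suppose that $Z:=\ker\Theta$ is non-zero. Then $Z$ is torsion-free, and
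$\K^d((R^\flat)^{p^r})\to\K^d(Z)$ is generically a surjection onto a non-zero
module. So $\HH^d(Z)$ has non-zero image in the kernel of $\HH^d(\Theta)$, which
is impossible. Thus $\Theta$ is injective. The long exact sequence shows that
its cokernel has no local cohomology in degrees below $d$. By \eqref{eq:len},
the cokernel has rank $p^d-p^r>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:fpt}}
Apply Proposition~\ref{P:model} with $A=N=k$. Then $\Lambda=D$ and
$N'\cong D$. So $S$ is an $R^\flat\otimes_{k^{1/p}}D$-algebra which is flat over
$D$, reduces to $R^{1/p}$, and is extended as an $R^\flat$-module. Lifting the
elements $\x^{a/p}$ to $S$ gives a lift of $\Theta$ to a map of $D$-flat modules
$$
G:=(R^\flat\otimes_{k^{1/p}}D)^{p^r}\longrightarrow S .
$$
Since $\Theta$ is injective and $D$ is Artinian, this map is injective and its
cokernel $B$ is flat over $D$. Hence $B$ is an iterated extension of copies of
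the cokernel of $\Theta$. By Proposition~\ref{P:theta}, it is an MCM over
$R^\flat$. Dualizing, we get an exact sequence
$$
0\to\K^d(B)\to\K^d(S)\to\K^d(G)\to0 .
$$
Its first term is an MCM. The other two are extended, because $S$ is extended
and $G$ is free over $R^\flat$. Now apply Theorem~\ref{T:desc}.\qed

\begin{remark}\label{R:weak}
We check that Proposition~\ref{P:weak} contains the main theorem of \cite{Sch}.
Let $R$ be F-finite with $d=3$, and let $Q$ be a three-dimensional direct summand
of $Q^{1/q}$. Passing to $\K^3(Q)$, we may assume that $Q$ is unmixed. By the
Krull-Schmidt theorem, each indecomposable summand of $Q$ is a summand of the
Frobenius transform of an indecomposable summand of $Q$. Following a cycle and
enlarging $q$, we may assume that $Q$ is indecomposable.

Let $\Delta$ be the residue division algebra of the local ring
$\Gamma:=\End_R(Q)$. Let $V$ be the quotient of $\Hom_R(Q,Q^{1/q})$ by the maps
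that are not split injective. The multiplicity of $Q$ in $Q^{1/q}$ is
$\dim_kV/\dim_k\Delta$. On the other hand, $V$ is a non-zero left module over
$\Gamma^{1/q}=\End_{R^{1/q}}(Q^{1/q})$, whose simple module has $k$-dimension
$[k^{1/q}:k]\dim_k\Delta$. So the multiplicity is at least $[k^{1/q}:k]$.
\end{remark}

\section{Examples}\label{s:ex}

\begin{example}[Deformations]
Let $x_1,\dots,x_{d-3}$ be a regular sequence in $R$ with F-pure quotient. Then
$R$ is flat over $k[[x_1,\dots,x_{d-3}]]$, so it admits an MCM. We do not need
$R$ itself to be F-pure. The quotient may be, for instance, the completed cone
over an ordinary abelian surface. Its second local cohomology has length two, so
it is not among the quotients allowed in the deformation theorem of \cite{ST},
and its deficiency module is not cyclic as required in \cite{Xie}.
\end{example}

\begin{example}[Non-normal fibres and singular bases]
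Let $\Sigma$ be a two-dimensional simplicial complex. Its completed
Stanley-Reisner ring $k[[\Sigma]]$ is F-pure of dimension three. It is not
generalized Cohen-Macaulay if, say, $\Sigma$ is pure and some vertex has a
disconnected link. Still, by Theorem~\ref{T:flat}, every flat deformation of
$k[[\Sigma]]$ over a complete local $k$-algebra with residue field $k$ that
admits an MCM again admits an MCM.

Since the base need not be Cohen-Macaulay, the theorem can also be iterated. If
$k=A_0\to A_1\to\dots\to A_n$ are flat maps of complete local rings with residue
field $k$, and all closed fibres are F-pure of dimension at most three, then
$A_n$ admits an MCM.
\end{example}

\begin{example}[The value $d-3$]
The inequality $a_i<q$ in the proof of Lemma~\ref{L:psi} gives
$\nu(q)\leq rq+c$. Hence a normal F-pure domain which is not Cohen-Macaulay has
$\fpt(\m)\leq r\leq d-3$; compare the bound of the threshold by the depth in
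\cite{DNS}. Case (1) of the Main Theorem therefore concerns the largest value of
the threshold at which normalization may fail to give an MCM. This value occurs
in every dimension $d\geq 3$: take $R_0[[x_1,\dots,x_{d-3}]]$, with $R_0$ a
three-dimensional normal F-pure domain that is not Cohen-Macaulay. We do not
know what happens for smaller thresholds when the non-Cohen-Macaulay locus has
dimension $d-3$.
\end{example}

\end{document}
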